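\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{titlesec}
\titlelabel{\thetitle.\quad}
\newtheorem{result}{Result}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{\bf\Large Scalar-metric quantum cosmology with the full Chaplygin gas Hamiltonian and perfect fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We quantize the flat FRW universe containing a scalar field, a barotropic fluid and a generalized Chaplygin gas, with the gas serving as a Schutz clock. Earlier treatments replace the Hamiltonian of the gas by its early or late time limit. We keep it in full, for every Chaplygin exponent $\alpha>0$, every fluid with $-1<\omega\le1$ and every positive scalar coupling. The Wheeler-DeWitt equation is then nonlocal in time, but we show that it has a conserved and pointwise non-negative probability density. We solve it by a convergent series and find a discrete spectrum, whose asymptotic spacing is obtained in closed form. We prove a lower bound on the expectation value of the scale factor which holds for general wave packets, at all times and for all reflecting boundary conditions. No wave packet escapes to infinite size. For packets of large mass we compute the distribution of the scale factor through both the dust and the de Sitter eras.
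\end{abstract}

\section{Introduction}
The generalized Chaplygin gas \cite{KMP,BBS} behaves as dust in a small universe and as a cosmological constant in a large one. Its quantum cosmology has been studied by treating its energy density as a fixed potential \cite{BM,Monerat}, and also by making it dynamical through the Schutz formalism \cite{Schutz,LR}, in which case it provides a time variable \cite{PJG}. The second approach leads to a constraint containing the term
\begin{equation}\label{full}
\left(Sp_\epsilon^{1+\alpha}+Aa^{3(1+\alpha)}\right)^{\frac1{1+\alpha}},
\end{equation}
which is not linear in the clock momentum. In \cite{PJ} an analytical quantum treatment of this term was judged not to be feasible, and the limits of small and large scale factor $a$ were quantized separately, with different clocks and inner products. A scalar field was added in \cite{Majumder}, and the same two limits were used in Ho\v{r}ava-Lifshitz gravity in \cite{APV}. Ghosh, Gangopadhyay and Panigrahi \cite{GGP} included both a scalar field and a perfect fluid. For small $a$, a stiff fluid and a power law coupling, they constructed one family of wave packets and found $\langle a\rangle\propto(t_0^2+t^2)^{1/3}$. These packets bounce, but they then grow out of the region where the approximation holds. Moreover, the approximation removes $A$, so that the gas is indistinguishable from dust. The square root corresponding to $\alpha=1$ also occurs in Born-Infeld models, whose reduced phase space and Wheeler-DeWitt quantizations were discussed in \cite{KKK}. We know of no earlier unitary theory with the Chaplygin clock which retains (\ref{full}).

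In this paper we construct such a theory for the model of \cite{GGP}, with no small $a$ approximation and with a general fluid and coupling. We obtain the inner product, the modes and the spectrum (Result 1). We prove singularity avoidance for general states and show that the unbounded growth found in \cite{GGP} does not persist (Result 2). We then compute the evolution of heavy wave packets across the transition from dust to de Sitter behaviour (Result 3).

Several ingredients come from earlier work. The modified scalar product for energy dependent potentials is discussed in \cite{FLM}; in general it is not positive. Positivity here rests on the operator monotonicity of fractional powers, due to L\"owner \cite{Loewner}. Treating such eigenvalue problems in an enlarged Hilbert space is a known device \cite{AL}. Boundary conditions at $a=0$ for a scalar field and a linear fluid clock were analysed in \cite{ABFM,GT,GM1}. The idea that unitarity forces a reflection at any boundary which the clock reaches in finite time goes back to \cite{GD}. The resulting recollapse was found for a scalar field clock in \cite{PA,GM2}.

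Section 2 gives the Hamiltonian and the classical motion. Section 3 contains the quantization and the derivation of the three results. Section 4 summarizes them and states their limits.

\section{Set up for the quantization}
In units $16\pi G=\hbar=1$ the action is, up to the usual boundary term,
\begin{equation}
\int d^4x\sqrt{-g}\left[R-F(\phi)g^{\mu\nu}\phi_{,\mu}\phi_{,\nu}+p_f+p_c\right],\qquad p_f=\omega\rho_f,\quad p_c=-\frac{A}{\rho_c^{\alpha}},
\end{equation}
and the metric is $ds^2=-N^2dt^2+a^2d\mathbf{x}^2$. The fluid has density $\rho_f=Ba^{-3(1+\omega)}$. We assume throughout that
\[
\alpha>0,\qquad A>0,\qquad B\ge0,\qquad -1<\omega\le1,
\]
and that $F$ is positive and continuous on an open interval. We write $s=1+\alpha$ and $\Lambda=A^{1/s}$.

In the Schutz formalism the gas is described by its specific entropy $S$ and a velocity potential $\epsilon$. The super-Hamiltonian is \cite{PJ,APV}
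\begin{equation}\label{H}
H=-\frac{p_a^2}{24a}+\frac{p_\phi^2}{4Fa^3}+Ba^{-3\omega}+W(P,a),\qquad W(P,a)=\left(P+Aa^{3s}\right)^{1/s},
\end{equation}
where $P=Sp_\epsilon^{s}>0$. The fluid term is $a^3\rho_f$, as in \cite{PJ} and as the Friedmann equation requires. In \cite{GGP} it appears as $-\omega a^3\rho_f$, so comparisons with that paper at $\omega=1$ need the replacement $B\to-B$.

The variable $T=-p_Sp_\epsilon^{-s}$ satisfies $\{T,P\}=1$ and will be our clock. Up to a constant factor it is the late time clock of \cite{PJ}, but we use it at all times. We call $M=P^{1/s}=W(P,0)$ the mass of the gas. The clock of \cite{GGP} is conjugate to $M$ and equals $t=sM^\alpha T$.

Both $P$ and $\kappa^2=6p_\phi^2/F$ are conserved. The constraint $H=0$ reads $p_a^2=Q$, where
\begin{equation}\label{Q}
Q(a,P)=\frac{\kappa^2}{a^2}+24Ba^{1-3\omega}+24aW(P,a),\qquad k=\sqrt Q .
\end{equation}
Hamilton's equations give $dT/da=\partial_Pk$ on the expanding branch. The time $t$ elapsed since the big bang is therefore
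\begin{equation}\label{tau}
\tau(a,M)=\int_0^a\partial_Mk\,da=\int_0^a\frac{12a}{k}\left(\frac MW\right)^{\alpha}da .
\end{equation}
Let $a_M=(M/\Lambda)^{1/3}$, which is the size at which the gas ceases to behave as dust. For $\kappa=B=0$ we have $\tau(a_Mx,M)=\tau_0(x)$ with
\begin{equation}\label{tau0}
\tau_0(x)=\sqrt{\frac6\Lambda}\int_0^x\frac{\sqrt x\,dx}{(1+x^{3s})^{(2\alpha+1)/2s}} .
\end{equation}
The integrand decays as $x^{-1-3\alpha}$. Infinite size is thus reached at the finite time
\begin{equation}\label{Tstar}
t_*=\tau_0(\infty)=\frac1s\sqrt{\frac{2}{3\Lambda}}\;
\frac{\Gamma\!\left(\frac1{2s}\right)\Gamma\!\left(\frac\alpha s\right)}{\Gamma\!\left(\frac{2\alpha+1}{2s}\right)} .
\end{equation}
We denote by $X(t)$ the inverse function of $\tau_0$, extended to an even function of period $2t_*$.

For general $\kappa$ and $B$ the integrand of (\ref{tau0}) is multiplied by $(24aW/Q)^{1/2}\le1$. At fixed $x$ this factor is $1+O(\kappa^2M^{-2}+M^{-1-\omega})$. Dominated convergence gives
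\begin{equation}\label{taulim}
\tau(a_Mx,M)\longrightarrow\tau_0(x)\qquad(M\to\infty),
\end{equation}
uniformly for $0\le x\le\infty$ and bounded $\kappa$.

\section{Quantization of the full scalar-metric cosmology}
With the factor ordering of \cite{GGP}, the Wheeler-DeWitt (WD) equation for (\ref{H}) is
\begin{equation}\label{WD}
\left[\partial_a^2-\frac{6}{Fa^2}\partial_\phi^2+24Ba^{1-3\omega}+24a\left(-i\partial_T+Aa^{3s}\right)^{1/s}\right]\psi=0 .
\end{equation}
The last operator acts on $e^{iPT}$ as multiplication by $24aW(P,a)$. Physical solutions are superpositions with $P>0$, which is the restriction $E>0$ of \cite{GGP}. For complex $P$ we use the principal branch of $W$.

The operator $-6F^{-1}\partial_\phi^2$ is symmetric and non-negative on test functions in $L^2(Fd\phi)$. We fix any non-negative self-adjoint extension, for example that of Friedrichs. The spectral theorem turns it into multiplication by $\kappa^2$ on a space $L^2(d\nu)$, where $\int d\nu$ stands for the sum or integral over $\kappa\ge0$ with multiplicity. This is the only place where $F$ enters. At fixed $\kappa$, a mode $\eta(a)e^{iPT}$ obeys
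\begin{equation}\label{ode}
\eta''+Q(a,P)\,\eta=0 .
\end{equation}
We work at fixed $\kappa$ and integrate probabilities over $d\nu$ at the end. For solutions $\eta,\tilde\eta$ with frequencies $P,\tilde P$ we shall often use
\begin{equation}\label{wr}
[\eta,\tilde\eta]\equiv\eta'\tilde\eta-\eta\tilde\eta',\qquad [\eta,\tilde\eta]'=(\tilde Q-Q)\,\eta\tilde\eta .
\end{equation}

\paragraph{The inner product.}
For a finite sum $\psi=\sum_jc_j\eta_je^{iP_jT}$ define
\begin{align}
\varrho(a,T)&=24a\sum_{j,l}\bar c_jc_l\,K(P_j,P_l)\,\bar\eta_j\eta_l\,e^{i(P_l-P_j)T},\label{rho}\\
K(P,\tilde P)&=\frac{W(P,a)-W(\tilde P,a)}{P-\tilde P},\qquad K(P,P)=\frac{1}{sW^{\alpha}} .\nonumber
\end{align}
Eq.~(\ref{wr}) gives the continuity equation
\begin{equation}\label{cont}
\partial_T\varrho+\partial_a\mathcal J=0,\qquad \mathcal J=-2\im(\bar\psi\,\partial_a\psi).
\end{equation}
To find the sign of $\varrho$ we use the formula
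\[
z^{1/s}=\frac{\sin(\pi/s)}{\pi}\int_0^\infty\frac{z\,\lambda^{1/s-1}}{\lambda+z}\,d\lambda,\qquad z\notin(-\infty,0],
\]
which holds because $s>1$. Taking the difference at two values of $z$ gives
\begin{equation}\label{K}
K(P,\tilde P)=\frac{\sin(\pi/s)}{\pi}\int_0^\infty\frac{\lambda^{1/s}\,d\lambda}{(\lambda+Aa^{3s}+P)(\lambda+Aa^{3s}+\tilde P)} .
\end{equation}
We therefore associate with a function $\eta$ of frequency $P$ the function of two variables
\begin{equation}\label{Xi}
\Xi_\eta(a,\lambda)=\left[\frac{24\sin(\pi/s)}{\pi}\,a\lambda^{1/s}\right]^{1/2}\frac{\eta(a)}{\lambda+Aa^{3s}+P},
\end{equation}
and with $\psi$ the sum $\Xi=\sum_jc_j\Xi_{\eta_j}e^{iP_jT}$. Then
\begin{equation}\label{pos}
\varrho(a,T)=\int_0^\infty|\Xi(a,\lambda,T)|^2d\lambda\ \ge0 .
\end{equation}
The inner product is that of $L^2(da\,d\lambda)$. For real or complex frequencies it reads
\begin{equation}\label{ip}
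(\Xi_\eta,\Xi_{\tilde\eta})=\int_0^\infty24a\,K(\bar P,\tilde P)\,\bar\eta\tilde\eta\,da .
\end{equation}
For $a\ll a_M$ and a narrow band of frequencies, $K$ is nearly constant and we recover the measure $aF\,da\,d\phi$ of \cite{GGP}. As $a\to\infty$ we have $K\sim s^{-1}(\Lambda a^3)^{-\alpha}$, which gives the late time measure $a^{1-3\alpha}da$ of \cite{PJ}.

The choice of clock matters for (\ref{pos}). With the clock conjugate to $M$, the continuity equation requires $K$ to be multiplied by $(M^s-\tilde M^s)/(M-\tilde M)$. For two masses $me^{\pm v}$, $v\neq0$, the $2\times2$ matrix of these factors has determinant
\[
m^{2\alpha}\left(s^2-\frac{\sinh^2sv}{\sinh^2v}\right)<0 .
\]
Since $K$ becomes independent of the frequencies at large $a$, some superposition of the two modes would have negative density there.

\paragraph{Behaviour at small $a$.}
We split $Q=U+V$, where
\[
U=\frac{\kappa^2}{a^2}+24Ba^{1-3\omega}\quad(\omega\ge\tfrac13),\qquad U=\frac{\kappa^2}{a^2}\quad(\omega<\tfrac13).
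\]
In both cases $U\ge0$ is non-increasing, $a^2U$ is non-decreasing, and $V$ is bounded near $a=0$. Suppose that $|V|\le L/\ell^2$ on $(0,2\ell]$, and that $\eta$ solves (\ref{ode}) on $[a_0,2\ell]$ with $0<a_0\le\ell$. The frequency may be complex. We claim that
\begin{equation}\label{small}
|\eta(a_0)|^2\le\frac{C_L}{\ell}\int_\ell^{2\ell}|\eta|^2da ,
\end{equation}
where $C_L$ denotes a constant depending only on $L$.

To prove this, rescale to $\ell=1$. Put $q=1+U$ and consider the Sonin type function $\mathcal E=|\eta|^2+|\eta'|^2/q$. Since $q\ge1$ and $q'\le0$,
\[
\mathcal E'=\frac2q\re\left[(1-V)\eta\bar\eta'\right]-\frac{q'}{q^2}|\eta'|^2\ge-(1+L)\,\mathcal E .
\]
Hence $|\eta(a_0)|^2\le e^{2(1+L)}\mathcal E(a)$ for $1\le a\le2$. We average this inequality with the weight $w=(a-1)^2(2-a)^2$. Two integrations by parts give
\[
\int_1^2w|\eta'|^2da=\int_1^2\left[\tfrac12w''+w(U+\re V)\right]|\eta|^2da\le C_L\,q(1)\int_1^2|\eta|^2da .
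\]
As $q\ge q(1)/4$ on $[1,2]$, eq.~(\ref{small}) follows. In particular every solution of (\ref{ode}) is bounded near $a=0$.

\paragraph{Behaviour at large $a$.}
For $P\ge0$ we use Liouville-Green variables \cite{Olver}. Put $f=k^{-1/2}$. For a real solution $\eta\neq0$ define $R>0$ and $\theta$ by
\[
\eta=fR\sin\theta,\qquad f\eta'-f'\eta=R\cos\theta .
\]
Then (\ref{ode}) is exactly equivalent to
\begin{equation}\label{pruefer}
\theta'=k+ff''\sin^2\theta,\qquad R'/R=-ff''\sin\theta\cos\theta .
\end{equation}
With $\xi=Aa^{3s}/(P+Aa^{3s})\in[0,1]$ we have $aW'=3\xi W$ and $a\xi'=3s\xi(1-\xi)$. The three terms of $Q$ are non-negative, so $|aQ'|\le4Q$ and $|a^2Q''|\le CQ$. It follows that
\begin{equation}\label{fbound}
|f'|\le\frac fa,\qquad|ff''|\le\frac{C}{a^2k},\qquad k^2\ge24\max(Ma,\Lambda a^4),
\end{equation}
with $C$ depending only on $\alpha$. Also $k(a,P)-k(a,0)=O(a^{-1-3\alpha})$ at large $a$. Hence the limits
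\[
R_\infty=\lim_{a\to\infty}R>0,\qquad\Theta=\lim_{a\to\infty}\left[\theta-\int_1^ak(a,0)\,da\right]
\]
exist, and $\eta=O(1/a)$. For two solutions,
\begin{equation}\label{wrLG}
[\eta,\tilde\eta]=R\tilde R\left[\frac{\tilde f}{f}\cos\theta\sin\tilde\theta-\frac f{\tilde f}\sin\theta\cos\tilde\theta+(f'\tilde f-f\tilde f')\sin\theta\sin\tilde\theta\right],
\end{equation}
and therefore
\begin{equation}\label{wrinf}
[\eta,\tilde\eta](\infty)=R_\infty\tilde R_\infty\sin(\tilde\Theta-\Theta).
\end{equation}

\paragraph{Solution and boundary conditions.}
Let $y_1,y_2$ be real solutions of (\ref{ode}) at $P=0$, with $[y_1,y_2]=1$. For the stiff fluid of \cite{GGP} they are of the form
\[
\sqrt a\;Z_{r/2}\!\left(\sqrt{8\Lambda/3}\;a^3\right),\qquad r=\tfrac13\sqrt{1-96B-4\kappa^2},
\]
where $Z$ solves Bessel's equation and $r$ may be imaginary. Write $\eta=u_1y_1+u_2y_2$ and $\eta'=u_1y_1'+u_2y_2'$. Eq.~(\ref{ode}) becomes
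\[
u'=\mathsf Nu,\qquad\mathsf N=24a\left[W(P,a)-\Lambda a^3\right]\begin{pmatrix}-y_1y_2&-y_2^2\\y_1^2&y_1y_2\end{pmatrix}.
\]
By the preceding estimates $\mathsf N$ is $O(a)$ near zero and $O(a^{-1-3\alpha})$ near infinity, so it is integrable. The general solution is thus
\begin{equation}\label{series}
u(a)=\sum_{n=0}^\infty\ \int\limits_{0<a_1<\dots<a_n<a}\mathsf N(a_n)\cdots\mathsf N(a_1)\,u(0)\,da_1\cdots da_n .
\end{equation}
The $n$th term is bounded by $|u(0)|\left(\int_0^\infty\|\mathsf N\|da\right)^n/n!$. The series converges uniformly for $0\le a\le\infty$. It is analytic in $P\notin(-\infty,0]$ and continuous as $P\downarrow0$. Since $\mathsf N$ is traceless, the map $u(0)\mapsto u(\infty)$ is invertible.

We have $[\eta,\tilde\eta]=u_1\tilde u_2-u_2\tilde u_1$. The current $\mathcal J$ vanishes at an endpoint for all superpositions of a set of modes exactly when all $[\bar\eta_j,\eta_l]$ vanish there. This means that all their vectors $u$ are multiples of one real vector. The most general reflecting boundary conditions at fixed $\kappa$ are therefore
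\begin{equation}\label{bc}
u(0)\parallel e_0,\qquad u(\infty)\parallel e_\infty ,
\end{equation}
with real unit vectors $e_0,e_\infty$. We allow any choice that is measurable in $\kappa$. Keeping only the more rapidly vanishing solution at $a=0$, as is done for real $r$ in \cite{GGP}, is one choice of $e_0$. The condition at infinity has no counterpart in the early time approximation.

\paragraph{The spectrum.}
By (\ref{wr}), a solution satisfying (\ref{bc}) has $\int\im Q\,|\eta|^2da=0$. Since $\im W$ has the sign of $\im P$, no non-real frequency is allowed. By (\ref{wr}) and (\ref{ip}), allowed modes with different positive frequencies are orthogonal.

Now let $\eta$ be the solution with $u(0)=e_0$ and $P\ge0$. Applying (\ref{wrinf}) with $\tilde\eta=y_1,y_2$ shows that $(R_\infty\cos\Theta,R_\infty\sin\Theta)$ is a fixed invertible linear function of $u(\infty)$. We may thus take $\Theta$ continuous for $M\ge0$ and smooth for $M>0$. The condition at infinity becomes
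\begin{equation}\label{quant}
\Theta(M)\equiv\vartheta\pmod\pi
\end{equation}
for a fixed angle $\vartheta$. Integrating (\ref{wr}), using (\ref{wrinf}) and letting $\tilde M\to M$ gives
\begin{equation}\label{dTheta}
R_\infty^2\,\frac{d\Theta}{dM}=\int_0^\infty\eta^2\,\partial_MQ\,da>0 .
\end{equation}
Each bounded interval of masses therefore contains finitely many solutions of (\ref{quant}).

We next evaluate (\ref{dTheta}) for large $M$. The constants in these estimates are independent of $\kappa$ and $e_0$. By (\ref{fbound}), $\int_a^\infty|ff''|da\le C(Ma^3)^{-1/2}$. Hence
\begin{equation}\label{outer}
R=R_\infty\left[1+O(M^{-1/2})\right]\ \ \text{for }a\ge1,\qquad\int_1^\infty|\theta'-k|\,da=O(M^{-1/2}).
\end{equation}
The same bound gives $\eta^2\le CR_\infty^2(Ma)^{-1/2}$ for $a\ge M^{-1/3}$. Eq.~(\ref{small}) applies with $\ell=M^{-1/3}$ and an $L$ independent of $M\geq1$, and extends this inequality to all $a>0$. Thus
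\begin{equation}\label{inner}
\int_0^1a\eta^2da=R_\infty^2\,O(M^{-1/2}).
\end{equation}
We also have $0<\partial_MQ\le24a$, $\tau(1,M)=O(M^{-1/2})$ and $\tau(\infty,M)\le t_*$.

For $a\ge1$ we write $\eta^2\partial_MQ=R^2(1-\cos2\theta)\,\partial_Mk$. The function $h=\partial_Mk/k$ satisfies
\begin{equation}\label{h}
0<h\le\frac{1}{2M\left[1+(a/a_M)^{3s}\right]},\qquad|h'|\le\frac{Ch}{a}.
\end{equation}
Replacing $k$ by $\theta'$ with the help of (\ref{outer}) and integrating by parts, we get $\int_1^ahk\cos2\theta\,da=O(M^{-1}\ln M)$. Collecting these estimates,
\begin{equation}\label{diag}
\int_0^a\eta^2\,\partial_MQ\,da=R_\infty^2\left[\tau(a,M)+O(M^{-1/2})\right],\qquad1\le a\le\infty .
\end{equation}
By (\ref{taulim}) and (\ref{dTheta}), $d\Theta/dM\to t_*$. So (\ref{quant}) has infinitely many solutions $M_n$, and their spacing tends to $\pi/t_*$.

\paragraph{Wave packets.}
Let $P_n=M_n^s$. We normalize the modes so that $\Xi_n=\Xi_{\eta_n}$ has unit norm and $u(0)$ is a positive multiple of $e_0$. The general wave packet is
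\begin{equation}\label{wp}
\Xi(T)=\sum_nc_n(\kappa)\,e^{iP_n(\kappa)T}\,\Xi_n,\qquad\int d\nu\sum_n|c_n(\kappa)|^2=1 .
\end{equation}
The sum converges in norm, and such states make up the physical Hilbert space. The probability density of $a$ is $\int\varrho\,d\nu$, with $\varrho$ given by (\ref{pos}). We have proved the following.

\begin{result}
For every $\kappa$ and all boundary conditions (\ref{bc}), the WD equation (\ref{WD}) has no non-real frequencies. Its positive frequencies are simple and form a sequence $P_n=M_n^{1+\alpha}$ with $M_1<M_2<\cdots$ and
\[
M_{n+1}-M_n\longrightarrow\pi/t_*\qquad(n\to\infty),
\]
where $t_*$ is given by (\ref{Tstar}). The modes are given by (\ref{series}) and are orthogonal in (\ref{ip}). The evolution (\ref{wp}) is unitary and its probability density is non-negative.
\end{result}

\paragraph{Bounds on the scale factor.}
We now look for a lower bound on $\langle a\rangle$ in terms of conserved quantities. Define
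\begin{equation}\label{mu}
\mu(M)=(1+b)\left(M+\frac\Lambda M\right),\qquad
b=\begin{cases}0,&\omega\ge\frac13,\\[2pt] B^{1/(1-\omega)}/\sqrt\Lambda,&\omega<\frac13 .\end{cases}
\end{equation}
Up to eq.~(\ref{hardy}), $C$ and $c$ denote positive constants depending only on $\alpha$.

Consider first the modes in a band $m\le M_n<8m$. Put $\ell=\mu(m)^{-1/3}$ and $z=(1+i)m^s$. Then $m\ell^3\le1$ and $\Lambda\ell^3\le m$. If $\omega<1/3$ we also have $B\ell^{3(1-\omega)}\le1$, because $m+\Lambda/m\ge2\sqrt\Lambda$. For $a\le2\ell$ it follows that $Aa^{3s}\le(8m)^s$. At the frequency $z$ we thus have
\begin{equation}\label{Wz}
cm\le\im W\le|W|\le10m,\qquad|V|\le C/\ell^2\qquad(a\le2\ell).
\end{equation}

Fix $a_0\le\ell$. Since $z$ is not an allowed frequency, there is a Green's function $g$ which satisfies both conditions (\ref{bc}) and
\[
g''+Q(a,z)\,g=-\delta(a-a_0).
\]
Integrating (\ref{wr}) for the pairs $(g,\eta_n)$ and $(g,\bar g)$, including the jump at $a_0$, gives
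\begin{equation}\label{green}
(\Xi_n,\Xi_g)=\frac{\eta_n(a_0)}{P_n-z},\qquad
\im g(a_0)=\int_0^\infty\im Q\,|g|^2da=\|\Xi_g\|^2\im z .
\end{equation}
On $[\ell,2\ell]$ we have $\im Q\ge cm\ell$, and $\im Q>0$ everywhere. Eq.~(\ref{small}) therefore yields
\[
|g(a_0)|^2\le\frac C\ell\int_\ell^{2\ell}|g|^2da\le\frac{C}{m\ell^2}\im g(a_0),
\]
so that $|g(a_0)|\le C/(m\ell^2)$. In the band, $|P_n-z|\le Cm^s$. Bessel's inequality for the orthonormal system $\Xi_n$ and (\ref{green}) now give
\[
\sum_{m\le M_n<8m}\eta_n(a_0)^2\le Cm^{2s}\|\Xi_g\|^2\le Cm^s|g(a_0)|\le\frac{Cm^\alpha}{\ell^2}.
\]
Moreover $K(P_n,P_n)\le m^{-\alpha}$ in the band. By the Cauchy-Schwarz inequality in (\ref{pos}), a normalized state in the band has $\varrho\le Ca/\ell^2$ for $a\le\ell$. Hence, for all $\delta>0$ and all $T$,
\begin{equation}\label{band}
\Prob(a<\delta)\le C\min(1,\delta/\ell)^2 .
\end{equation}

We split a general state into the bands $m=8^j$, $j\in\mathbb Z$, with norms $v_j$ and lengths $\ell_j$. The triangle inequality gives
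\[
\Prob(a<\delta)^{1/2}\le C\sum_jv_j\min(1,\delta/\ell_j).
\]
Squaring and integrating, with $\Delta_{jl}=|\ln(\ell_j/\ell_l)|$, we obtain
\[
\langle a^{-1}\rangle=\int_0^\infty\Prob(a<\delta)\,\frac{d\delta}{\delta^2}
\le C\sum_{j,l}\frac{v_jv_l}{\sqrt{\ell_j\ell_l}}\,(2+\Delta_{jl})\,e^{-\Delta_{jl}/2}.
\]
Define the real number $j_0$ by $8^{j_0}=\sqrt\Lambda$. By (\ref{mu}), $\ln\ell_j$ differs from $\text{const}-|j-j_0|\ln2$ by at most $\frac13\ln2$. An interval of unit length thus contains a bounded number of the $\ln\ell_j$, and so $\sum_l(2+\Delta_{jl})e^{-\Delta_{jl}/2}\le C$. Using $2v_jv_l/\sqrt{\ell_j\ell_l}\le v_j^2/\ell_j+v_l^2/\ell_l$, we find
\begin{equation}\label{hardy}
\langle a^{-1}\rangle\le C\sum_j\frac{v_j^2}{\ell_j}\le2C\sum_n|c_n|^2\mu(M_n)^{1/3}.
\end{equation}
The last step uses $\mu(m)\le8\mu(M)$ for $m\le M<8m$. The constant does not depend on $\kappa$, so (\ref{hardy}) can be integrated over $d\nu$. Jensen's inequality $\langle a\rangle\ge1/\langle a^{-1}\rangle$ then gives the required lower bound.

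We turn to large $a$. At fixed $\kappa$, for any $n_1$ and all $T$,
\[
\Prob(a>a_1)^{1/2}\le\sum_{n\le n_1}|c_n|\,\|1_{a>a_1}\Xi_n\|+\Big(\sum_{n>n_1}|c_n|^2\Big)^{1/2}.
\]
Letting $a_1\to\infty$ and then $n_1\to\infty$ shows that $\sup_T\Prob(a>a_1)\to0$. By dominated convergence this remains true after integration over $d\nu$.

For a finite superposition at fixed $\kappa$ we can find the tail. Let $y$ be the solution with $P=0$ and $u=e_\infty$, and let $\theta_y$ be its phase. By (\ref{bc}), $\eta_n=\beta_ny+o(1/a)$ with $\beta_n\neq0$. Eq.~(\ref{rho}) then gives, uniformly in $T$,
\begin{equation}\label{tail}
\varrho=\text{const}\cdot a^{-1-3\alpha}\left[\Big|\sum_nc_n\beta_ne^{iP_nT}\Big|^2\sin^2\theta_y+o(1)\right].
\end{equation}
Since $\theta_y'\sim\sqrt{24\Lambda}\,a^2$, we have $\int_1^{a}\sin^2\theta_y\,da/a\sim\frac12\ln a$. The sum in (\ref{tail}) is a non-zero analytic function of $T$, so its zeros are isolated. This completes the proof of our second result.

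\begin{result}
For all boundary conditions (\ref{bc}) the following statements hold.

(i) Every wave packet (\ref{wp}) for which the conserved quantity $\langle\mu(M)^{1/3}\rangle$ is finite satisfies, at all times,
\begin{equation}\label{main}
\langle a^{-1}\rangle(T)\le C_\alpha\langle\mu(M)^{1/3}\rangle,\qquad
\langle a\rangle(T)\ge\frac{1}{C_\alpha\langle\mu(M)^{1/3}\rangle}>0 .
\end{equation}
The constant $C_\alpha$ depends only on $\alpha$.

(ii) Every wave packet satisfies $\lim_{a_1\to\infty}\sup_T\Prob(a>a_1)=0$.

(iii) For a finite superposition at fixed $\kappa$, $\langle a^\gamma\rangle(T)$ is bounded in time if $0<\gamma<3\alpha$. If $\gamma\ge3\alpha$ it is infinite, except possibly at isolated times.
\end{result}

\paragraph{Expectation value of the scale factor.}
Finally we compute the evolution of packets of large mass $M$. Fix numbers $d_0,\dots,d_J$ with $\sum|d_j|^2=1$, and a normalized profile $\chi\in L^2(d\nu)$ supported on bounded $\kappa$. Let $n_0(\kappa)$ be the first level with $M_{n_0}\ge M$, and take
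\begin{equation}\label{packet}
c_{n_0+j}(\kappa)=\chi(\kappa)\,d_j\qquad(0\le j\le J),
\end{equation}
with all other coefficients zero. We let $M\to\infty$ at fixed $t=sM^\alpha T$. All limits below are uniform on the support of $\chi$.

Consider two solutions with $u(0)=e_0$, whose masses $m,\tilde m$ lie within a bounded distance of $M$. By (\ref{h}), $\tilde f/f=1+O(1/M)$. Eqs.~(\ref{fbound}), (\ref{wrLG}) and (\ref{outer}) then give
\begin{equation}\label{wrM}
[\eta,\tilde\eta](a)=R_\infty\tilde R_\infty\left[\sin(\tilde\theta-\theta)+O(M^{-1/2})\right]\qquad(a\ge1).
\end{equation}
At $a=1$ the left side is $R_\infty\tilde R_\infty O(M^{-1/2})$, by (\ref{wr}) and (\ref{inner}). We choose $\theta(1)$ continuous in the mass. The difference $\tilde\theta(1)-\theta(1)$ vanishes at $\tilde m=m$ and its sine remains $O(M^{-1/2})$, so the difference itself is $O(M^{-1/2})$. Eq.~(\ref{outer}) now yields
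\begin{equation}\label{phase}
\tilde\theta(a)-\theta(a)=\int_m^{\tilde m}\tau(a,m')\,dm'+O(M^{-1/2})\qquad(a\ge1).
\end{equation}

For the normalized modes in (\ref{packet}), eq.~(\ref{diag}) and the limit $d\Theta/dM\to t_*$ give
\[
\frac{R_\infty^2}{sM^\alpha}\to\frac1{t_*},\qquad\frac{P_{n_0+l}-P_{n_0+j}}{sM^\alpha}\to\frac{\pi(l-j)}{t_*}.
\]
For $j\ne l$ and fixed $x>0$, eqs.~(\ref{wr}), (\ref{wrM}), (\ref{phase}) and (\ref{taulim}) then show that
\begin{align*}
\int_0^{a_Mx}24aK\,\eta_{n_0+j}\,\eta_{n_0+l}\,da
&=\frac{[\eta_{n_0+j},\eta_{n_0+l}](a_Mx)}{P_{n_0+l}-P_{n_0+j}}
\to\frac{\sin\left[\pi(l-j)\tau_0(x)/t_*\right]}{\pi(l-j)}\\
&=\frac1{2t_*}\int_{-\tau_0(x)}^{\tau_0(x)}e^{i\pi(l-j)\sigma/t_*}d\sigma .
\end{align*}
For $j=l$, eq.~(\ref{diag}) gives the limit $\tau_0(x)/t_*$, which agrees with the last expression. Substituting in (\ref{rho}), we obtain
\begin{equation}\label{law}
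\Prob(a\le a_Mx)\to\int_{-\tau_0(x)}^{\tau_0(x)}G(t+\sigma)\,d\sigma,\qquad
G(\sigma)=\frac1{2t_*}\Big|\sum_jd_je^{i\pi j\sigma/t_*}\Big|^2 .
\end{equation}
To pass to moments, note that $\eta^2\partial_MQ\le CR_\infty^2\partial_Mk$ for $a\ge1$. Comparison with the integrand of (\ref{tau0}) gives $\Prob(a>a_Mx)\le Cx^{-3\alpha}$ for $x\ge1$, uniformly for large $M$. Moments of order less than $3\alpha$ therefore converge as well.

\begin{result}
For the packets (\ref{packet}) and every fixed $t$, the distribution of $a/a_M$ converges as $M\to\infty$ to that of $X(t-\sigma)$, where $\sigma$ has density $G$ on $[-t_*,t_*]$. The moments of order $0<\gamma<3\alpha$ also converge. In particular, for $\alpha>1/3$,
\begin{equation}\label{mean}
\langle a\rangle(t)=\left(\frac M\Lambda\right)^{1/3}\left[\int_{-t_*}^{t_*}G(\sigma)\,X(t-\sigma)\,d\sigma+o(1)\right].
\end{equation}
The limit is the same for all boundary conditions (\ref{bc}).
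\end{result}

If all $d_j$ are equal, $G$ is the Fej\'er kernel. By Fej\'er's theorem the integral in (\ref{mean}) then tends to $X(t)$ as $J\to\infty$, except at odd multiples of $t_*$. The packet follows the classical solution through the dust era and the accelerated era, and is reflected at $t=t_*$. For $|t|\ll t_*$, eq.~(\ref{tau0}) gives $a_MX(t)\simeq(3Mt^2/8)^{1/3}$, which is the $t^{2/3}$ growth found in \cite{GGP}. For the original Chaplygin gas, $\alpha=1$, the substitution $\zeta=x^{3/2}(1+x^6)^{-1/4}$ turns (\ref{tau0}) into $\sqrt{8/3\Lambda}\int_0^\zeta(1-\zeta^4)^{-1/2}d\zeta$. The whole trajectory is then given by the lemniscatic sine:
\begin{equation}
X(t)^3=\frac{\zeta^2}{\sqrt{1-\zeta^4}},\qquad\zeta=\operatorname{sl}\!\left(\sqrt{3\Lambda/8}\;t\right).
\end{equation}

\section{Conclusion}
We have quantized the scalar-metric model of \cite{GGP} without approximating the Chaplygin gas, for all $\alpha>0$, all $-1<\omega\le1$ and all positive continuous couplings $F$. With the clock conjugate to $Sp_\epsilon^{1+\alpha}$, the WD equation has a non-negative conserved density which joins the early and late time measures used before. Singularity avoidance, previously shown in this model for one family of packets, now follows from the inequality (\ref{main}). It holds for all reflecting boundary conditions and all scalar momenta, including those for which the Bessel index $r$ is imaginary.

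The term dropped in the early time approximation changes the theory qualitatively, however small $A$ may be. It makes the spectrum at each $\kappa$ discrete and prevents any packet from escaping to infinite size. It also produces a power law tail, so that the mean scale factor of a finite superposition is bounded in time precisely when $\alpha>1/3$.

These results refer to the factor ordering of \cite{GGP} and to the Chaplygin clock. The reflection at $t_*$ corresponds classically to infinite proper time, and other clocks may lead to different conclusions \cite{GM1,GM2}. Results 1 and 2 involve no semiclassical approximation, whereas (\ref{mean}) is a large mass limit at fixed $t$.

\end{document}
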